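# Nonlinear stability and wave zone of anisotropic gravitational and electromagnetic waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Hořava-Lifshitz gravity at the kinetic conformal point, coupled to a gauge vector, with all nonlinear terms up to sixth order in spatial derivatives. For this model the stability of Minkowski space was known at quadratic order, and the wave zone had been obtained by assuming the $1/r$ behavior of the fields. We establish both for exact solutions. Minkowski space is a strict local minimum of the exact energy and is Lyapunov stable. Data of amplitude $\varepsilon$ generate a unique solution up to time $\exp(c\,\varepsilon^{-1/11})$. Up to that time and distance, and apart from powers of logarithms, the waves are $O(\varepsilon/r)$, the Newtonian background is $O(\varepsilon^2/r)$, the linear sixth-order wave equations hold with remainder $O(\varepsilon^2/r^2)$, and the accumulated deviation from linear propagation is $O(\varepsilon^2/r)$. The estimates are uniform from the Lifshitz scale to the infrared. They require a positive group velocity, which is stronger than linear stability, and we show that this requirement cannot be removed.

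## I. Introduction

Astrophysical tests of Lorentz symmetry rely on small changes in a dispersion relation becoming visible after a wave has traveled a very large number of wavelengths. In a gravitational theory, nonlinear effects build up along the same path. One must therefore know for how long exact solutions follow the linear equation.

In Hořava's theory [1], extended by the terms of Blas, Pujolàs and Sibiryakov [2], dispersion arises from spatial derivatives up to sixth order ($z=3$). At the kinetic conformal (KC) point $\lambda=1/3$, the transverse-traceless (TT) modes are the only gravitational degrees of freedom [3].

Mestra-Páez, Restuccia and Tello-Ortiz [4] coupled this theory to an anisotropic gauge vector. They found the couplings for which the quadratic Hamiltonian is positive, and a wave zone in which the TT and transverse vector modes obey decoupled linear equations at order $1/r$. Their analysis, like the earlier ones [5,6], follows Arnowitt, Deser and Misner (ADM) [7]: the $1/r$ behavior is postulated and then checked against the field equations. This neither constructs solutions nor bounds the accumulated effect of the discarded terms.

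The recent waveform calculation [8] is linearized, and the nonperturbative positive energy results [9] concern the $z=1$ action. We know of no existence theorem for the Cauchy problem of the nonlinear $z=3$ equations, even for short times.

In this paper we prove such a theorem for exponentially long times, and we derive the wave zone from the initial data, with error bounds. No symmetry is assumed, and the cubic and higher couplings are arbitrary.

Several ideas come from other settings. Our energy argument is modeled on the local positive mass theorem of general relativity [10]. The combination of $1/r$ decay, obtained from rotations, with integrated local energy bounds is due to Keel, Smith and Sogge [11]. Metcalfe and Sogge [12] applied it to quasilinear equations by means of a Morawetz multiplier. We exchange space and time derivatives as Dafermos and Hrusa do [13]. Second-order wave equations whose nonlinearity contains the undifferentiated field are treated in [14], using trace and logarithmic Hardy inequalities among other tools. Those theorems do not cover the present system, which is of sixth order, has nonlocal constraints and has no finite propagation speed.

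In section II A we reduce the field equations. In section II B we prove nonlinear stability and local existence. Section II C contains the main result, on the wave zone. In section II D we show that our condition on the dispersion relation is sharp. Section III gives the conclusions.

## II. Nonlinear anisotropic gravity-gauge field coupling

We first write the exact equations as an evolution equation for the physical modes, coupled to elliptic equations for the other fields. We then estimate their solutions. Throughout, $r=|x|$ and $\langle r\rangle=(1+r^2)^{1/2}$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R^3)$. The constants in $\lesssim$ and $\simeq$ depend only on the couplings.

### A. The model

The action, with the signs that reproduce the Hamiltonian of [4] and with the ADM surface term understood, is

$$
S=\int dt\,d^3x\,N\sqrt g\Big[K_{ij}K^{ij}-\tfrac13K^2+\frac{g^{ij}\mathcal E_i\mathcal E_j}{2N^2}-\mathcal V\Big],\qquad \mathcal E_i=F_{0i}-N^kF_{ki}. \tag{1}
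$$

With $a_i=\partial_i\ln N$ and $J_i=\nabla^lF_{il}$, the potential is

$$
\begin{aligned}
-\mathcal V={}&R+\alpha a_ia^i-\tfrac14F_{ij}F^{ij}+\beta_1R_{ij}R^{ij}+\beta_2R^2+\kappa_1J_iJ^i+\alpha_1R\nabla_ia^i+\alpha_2\nabla_ia_j\nabla^ia^j\\
&+\beta_3\nabla_iR_{jk}\nabla^iR^{jk}+\beta_4\nabla_iR\nabla^iR+\kappa_2\nabla_kJ_i\nabla^kJ^i+\alpha_3\nabla^2R\,\nabla_ia^i+\alpha_4\nabla^2a_i\nabla^2a^i-\mathcal V_{\rm int}.
\end{aligned}\tag{2}
$$

Here $\mathcal V_{\rm int}$ is any sum of scalars with at most six derivatives that are cubic or higher in $R_{ij}$, $a_i$, $F_{ij}$ and their covariant derivatives. The tensors $a_i$ and $F_{ij}$ count as one derivative each, and $R_{ij}$ as two.

We use a conformal version of the ADM gauge,

$$
g_{ij}=e^{\psi}\gamma_{ij},\quad \gamma_{ij}=\delta_{ij}+h_{ij},\quad N=e^n,\qquad h_{ii}=0,\quad\partial_jh_{ij}=0,\quad\partial_iA_i=0. \tag{3}
$$

Any metric with $g-\delta$ small in $\dot H^1\cap\dot H^3$ can be brought to this form. In coordinates $x'=x+\xi(x)$ the condition is $\partial'_j(g'_{ij}/g'_{ll})=0$. Written at the point $x$, this is an analytic equation for $\partial\xi\in\dot H^1\cap\dot H^3$ with values in $H^2$. Its linearization is the conformal vector Laplacian, which is invertible.

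At the KC point the kinetic terms are

$$
\tfrac14e^{3\psi/2-n}\sqrt\gamma\,\big|(\dot\gamma-\mathcal L_{\vec N}\gamma)^{\rm TF}\big|^2_\gamma+\tfrac12e^{\psi/2-n}\sqrt\gamma\,\gamma^{ij}\mathcal E_i\mathcal E_j, \tag{4}
$$

where TF denotes the trace-free part. They do not contain $\dot\psi$, so only $q=(h_{ij}/\sqrt2,A_i)$ carries time derivatives. Let $\Pi$ be the flat orthogonal projector onto TT tensors and transverse vectors. We introduce a momentum $p$ and an independent velocity $v=p+u$, both in the range of $\Pi$, and set

$$
y=(u,\psi,n,N^i,A_0),\qquad U=(q,p,y),\qquad Q=(q,\psi,n).
$$

The action is equivalent to $\int dt\,[\langle p,\dot q\rangle-\mathcal H(U)]$, where $\mathcal H$ is $\langle p,v\rangle$ minus the Lagrangian evaluated at $\dot q=v$. Variation of $u$ gives the relation between momentum and velocity. Variation of $\psi$ and $n$ gives the two secondary second-class constraints. Variation of $N^i$ and $A_0$ gives the momentum and Gauss constraints.

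The density $N\sqrt g\,\mathcal V$ is a sum of monomials $f(Q)\,\partial^{m_1}Q\cdots\partial^{m_l}Q$, with $f$ analytic near zero and $2\le\sigma=\sum m_i\le6$. We integrate by parts once if $l=1$. We then lower any order $m_i>3$ to $3$, after which the other orders add up to at most $3$. Thus we may take $l\ge2$ and $1\le m_i\le3$. For asymptotically flat fields, the only surface term so produced cancels the ADM term. Hence $\mathcal H$, evaluated on the constraints, is the total energy.

To treat all long wavelengths at once, we measure $t$ and $x$ in units of an arbitrary length $1/\eta\ge1$. Up to an overall factor in $S$, this multiplies each monomial by $\eta^{\sigma-2}$. The limit $\eta=0$ is the $z=1$ theory. **All constants below are independent of $\eta\in[0,1]$.** Define

$$
\mathcal D=(\partial,\eta\partial^2,\eta^2\partial^3),\quad \bar U=(Q,N^i,A_0),\quad DU=(\mathcal DQ,\partial N^i,\partial A_0,p,u),\quad jU=(\bar U,DU).
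$$

We write $\bar y$ and $Dy$ for the components belonging to $y$. The energy space $\mathcal X$ consists of the $U$ with $\bar U\in L^6$ and $DU\in L^2$, with norm $\|DU\|$.

Each monomial is $\eta^{l-2}f(Q)$ times $l$ components of $\mathcal DQ$. Together with (4), this gives $\mathcal H=\mathcal H_2+\int\mathfrak h(jU)\,d^3x$, where $\mathcal H_2$ is quadratic and $\mathfrak h$ is rotation invariant, with the following structure.

**(P)** *$\mathfrak h$ is a finite sum of terms $f(\bar U)\,(DU)^l$ with $l\ge2$ and $f$ analytic near zero, and $f(0)=0$ when $l=2$.*

To find $\mathcal H_2$ we use $R^{(1)}_{ij}=-\frac12(\Delta h_{ij}+\partial_i\partial_j\psi+\delta_{ij}\Delta\psi)$. Up to a divergence, the quadratic part of $N\sqrt gR$ is $-\frac14|\partial h|^2+\frac12|\partial\psi|^2+2\partial n\cdot\partial\psi$. With $\phi=(\psi,n)$ we obtain

$$
\mathcal H_2=\tfrac12\|p\|^2+\tfrac12\|\omega q\|^2-\tfrac12\|u\|^2-\tfrac14\|(\partial_iN^j+\partial_jN^i)^{\rm TF}\|^2-\tfrac12\|\partial A_0\|^2-\langle\partial\phi,\mathbb M(-\eta^2\Delta)\partial\phi\rangle. \tag{5}
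$$

Here $\omega$ is the Fourier multiplier given by

$$
\omega^2=k^2(1-c_1\eta^2k^2+c_2\eta^4k^4), \tag{6}
$$

with $(c_1,c_2)=(\beta_1,-\beta_3)$ for gravity and $(2\kappa_1,-2\kappa_2)$ for the gauge vector. The matrix $\mathbb M$ is equivalent to that of [3]:

$$
\mathbb M(s)=\begin{pmatrix}\frac12+(\frac32\beta_1+4\beta_2)s+(\frac32\beta_3+4\beta_4)s^2&1-\alpha_1s+\alpha_3s^2\\ 1-\alpha_1s+\alpha_3s^2&\alpha+\alpha_2s+\alpha_4s^2\end{pmatrix}.
$$

We consider three conditions on the couplings.

- **(E)** The polynomial $\det\mathbb M(s)$ has degree four and no zero in $[0,\infty)$.
- **(S)** In both sectors, $c_2>0$ and $c_1<2\sqrt{c_2}$.
- **(V)** In both sectors, $c_2>0$ and $c_1<\sqrt{3c_2}$.

Condition (E) expresses the ellipticity of the constraints [3] and the absence of zero modes [5]. It holds, for example, if $\alpha<2$ and $-\alpha_1,\alpha_3$ are large. Condition (S) is the linear stability condition of [4]. Since $d\omega^2/dk^2=1-2c_1\eta^2k^2+3c_2\eta^4k^4$, condition (V) says that the group velocity has a positive lower bound. We always assume (E) and (S).

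Let $B$ be the symmetric bilinear form with $B(U,U)=2\mathcal H_2$, and let $(\mathcal F,\mathcal G)=(\partial\mathfrak h/\partial\bar U,\partial\mathfrak h/\partial(DU))$. The exact field equations are

$$
\langle\dot q,V_p\rangle-\langle\dot p,V_q\rangle=B(U,V)+\langle\mathcal G,DV\rangle+\langle\mathcal F,\bar V\rangle\qquad\text{for all }V\in\mathcal X. \tag{7}
$$

We write $\mathfrak m$ for any matrix Fourier multiplier with $|\partial_k^l\mathfrak m|\le C_l\,k^{-l}$. It may change at each occurrence. By (S), $\mathcal D=\mathfrak m\,\omega$ and $\omega=\mathfrak m\,\mathcal D$. By (E), $(1+\eta^2k^2)^2\,\mathbb M(\eta^2k^2)^{-1}$ is such a multiplier. In terms of the complex amplitude

$$
w=\omega q+ip,
$$

equation (7) therefore becomes

$$
Dy=\mathfrak m\,\mathcal G+\mathfrak m\,|\nabla|^{-1}\mathcal F, \tag{8}
$$

$$
\dot w+i\omega w=\omega\,\mathfrak m\,\mathcal G+\mathfrak m\,\mathcal F. \tag{9}
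$$

The multipliers in (8) and (9) commute with rotations, and $\dot q=p+u$.

Besides the Sobolev and Bernstein inequalities, we use three standard facts [15].

- Every $\mathfrak m$ is bounded on $L^2(\langle r\rangle^\sigma d^3x)$ for $|\sigma|<3$.
- Hardy's inequality $\|f/r\|\lesssim\|\partial f\|$ holds, and so does its dual $\||\nabla|^{-1}f\|\lesssim\|rf\|$.
- The inequality $\|r^{-1/2}f\|\lesssim\||\nabla|^{1/2}f\|$ holds. Combined with its dual, it gives

$$
\|r^{-1/2}\,\mathfrak m\,|\nabla|^{-1}f\|\lesssim\|r^{1/2}f\|. \tag{10}
$$

### B. Stability of the model and local evolution

The $z=3$ terms make the energy norm strong enough to control the metric pointwise. This allows us to pass from the quadratic Hamiltonian to the exact one.

**Theorem 1.** *Let $\eta=1$. For $\|w\|$ small, the constraints have a unique small solution $y(w)$. It is analytic in $w$, and*

$$
\|Dy\|\lesssim\|w\|^2,\qquad \mathcal H=\tfrac12\|w\|^2+O(\|w\|^3). \tag{11}
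$$

*Every solution in $C^1(I;\mathcal X)$ with $\|DU(0)\|$ small satisfies $\|DU(t)\|\lesssim\|DU(0)\|$ on the interval $I$, whatever its length. In particular, $g_{ij}-\delta_{ij}$, $N-1$ and $A_i$ remain small in $C^1(\mathbb R^3)$.*

*Proof.* The norm of $\mathcal X$ controls $Q$ in $C^1$, and $\partial^mQ$ in $L^2\cap L^{6/m}$ for $m=1,2,3$. For each monomial of the potential, $\sum m_i/6\le1\le l/2$. We can therefore choose exponents with $1/p_i\in[m_i/6,1/2]$ and $\sum1/p_i=1$, and Hölder's inequality bounds its integral. In (4), the products $N^k\partial_kQ$ lie in $L^6\cdot L^3\subset L^2$. Hence $\mathcal H$ is analytic near $0\in\mathcal X$.

By (5) and (E), its Hessian in $y$ is an isomorphism. The implicit function theorem gives $y(w)$ and (11). Taking $V=\dot U$ in (7) shows that $\mathcal H$ is conserved. Since $\mathcal H\simeq\|DU\|^2$ on the constraint surface near zero, a continuous solution that starts sufficiently close to zero cannot leave that neighborhood. ∎

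To construct solutions we need higher norms. Let $\Omega_i$ be the Lie derivatives along the three rotations. A *word* $\Gamma$ of length $m$ is a product of $m$ operators chosen among $\partial_t$, the $\Omega_i$ and the components of $\mathcal D$. The letters may be reordered, since their commutators are combinations of letters. We write $Z$ for words in $\partial_t$ and $\Omega_i$ only, and we call a word *spatial* if it contains no $\partial_t$. Define

$$
|f|_m=\sum_{|\Gamma|\le m}|\Gamma f|,\qquad E_m(t)=\big\||DU|_m\big\|,\qquad e_m(w)=\sum_{|\Gamma|\le m,\ \rm spatial}\|\Gamma w\|.
$$

A solution is *regular* if $\Gamma U\in L^\infty_t\mathcal X$ for $|\Gamma|\le9$ and $E_8$ is small.

Let $\|f\|_j$ be the $L^2$ norm on the shell $\Sigma_j=\{j\le r<j+1\}$, $j\ge0$. The Sobolev inequality in $r$ and on the sphere, or on the unit ball if $j=0$, gives

$$
\sup_{\Sigma_j}|f|\lesssim(1+j)^{-1}\big\||f|_3\big\|_j. \tag{12}
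$$

Put $\mu=|jU|_5$ and $d=|DU|_5$. By (12) and Hardy's inequality,

$$
d\lesssim E_8/\langle r\rangle,\qquad \mu\lesssim E_8,\qquad \big\|d\,|\bar U|_m\big\|\lesssim E_8E_m. \tag{13}
$$

When a word of length $m\le10$ acts on a product, at most one factor in each resulting term receives a word longer than $5$. To see this, write its $l$ letters from $\mathcal D$ as $\eta^{\sigma-l}\partial^\sigma$, with $l\le\sigma\le3l$. A factor that receives $\sigma_i$ of these derivatives is assigned $l_i=\lceil l\sigma_i/\sigma\rceil$ letters. Then $l_i\le\sigma_i\le3l_i$ and $\sum(\sigma_i-l_i)\le\sigma-l$, so there are enough powers of $\eta$. Before rounding, the total lengths add up to $m$, which proves the claim.

Property (P) now gives, for $m=8,9$ and $E_8$ small,

$$
|\mathcal G|_m\lesssim\mu|DU|_m+d\,|\bar U|_m,\qquad|\mathcal F|_m\lesssim d\,|DU|_m+d^2|\bar U|_m. \tag{14}
$$

**Lemma 1.** *Let $m=8$ or $9$. A solution with $E_8$ small and $E_{m+1}$ bounded satisfies*

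$$
\big\||\mathcal G|_m\big\|_{L^{3/2}\cap L^2}+\big\||\mathcal F|_m\big\|_{L^1\cap L^2}+\big\||Dy|_m\big\|\lesssim E_8E_m, \tag{15}
$$

$$
E_m\simeq e_m(w)\simeq\sum_{|Z|\le m}\|Zw\|, \tag{16}
$$

$$
E_m(t)^2\lesssim E_m(0)^2+\int_0^t\!\!\int\mathcal C_m\,d^3x\,dt',\qquad\int\mathcal C_m\,d^3x\lesssim E_8E_m^2, \tag{17}
$$

*where $\mathcal C_m=\mu|DU|_m^2+d\,|\bar U|_m|DU|_m+d^2|\bar U|_m^2$. The constants do not depend on $E_{m+1}$.*

*Proof.* The bounds on $\mathcal G$, $\mathcal F$ and $\int\mathcal C_m$ follow from (13), (14), Hölder's inequality and $\dot H^1\subset L^6$. The bound on $Dy$ follows from (8), because $|\nabla|^{-1}$ maps $L^{6/5}$ to $L^2$. Equation (9) exchanges a letter of $\mathcal D$ acting on $w$ for $\partial_t$, and conversely, with error $O(E_8E_m)$. Repeating the exchange and absorbing the errors gives (16).

Let $W=ZU$ with $1\le|Z|\le m$. It satisfies (7) with sources $Z\mathcal G$ and $Z\mathcal F$. By the chain rule,

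$$
Z(\mathcal F,\mathcal G)=\mathfrak h''(jU)\,jW+\mathcal R, \tag{18}
$$

where $\mathcal R$ contains only words shorter than $Z$. For $V=\dot W$ the left side of (7) vanishes. Since $\mathfrak h''$ is symmetric,

$$
\frac d{dt}\Big[\mathcal H_2(W)+\int\big(\tfrac12\mathfrak h''(jW,jW)+\mathcal R\cdot jW\big)\Big]=\int\big(\tfrac12(\partial_t\mathfrak h'')(jW,jW)+\dot{\mathcal R}\cdot jW\big).
$$

By (P), every term in the two integrands has at least three factors, of which at least two come from $DU$. No word is longer than $m$, and at most two are longer than $5$. Both integrands are therefore $O(\mathcal C_m)$.

Moreover, $\mathcal H_2(W)=\frac12\|Zw\|^2+O(E_8^2E_m^2)$ by (15). For the empty word we use the conservation of $\mathcal H$. Summing over $Z$ and using (16) proves (17). ∎

**Lemma 2.** *If $e_8(w_0)$ is small and $e_9(w_0)<\infty$, there is a unique regular solution on $[0,1]$ with $w(0)=w_0$. It satisfies $E_m\lesssim e_m(w_0)$ for $m=8,9$.*

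*Proof.* Restrict $q,p,u$ in the action to wave numbers $k\le\nu$. Equations (7)–(9) then hold with this cutoff inserted. Lemma 1 holds uniformly in $\nu$, because the cutoff is an orthogonal projection commuting with all words.

For $DU$ small in $H^2$, the sources $\mathcal G$, $\mathcal F$ and $|\nabla|^{-1}\mathcal F$ are analytic $H^2$-valued functions of $U$, vanishing to second order. Thus (8) determines $y(w)$ by contraction, and (9) becomes an analytic ordinary differential equation in a Hilbert space.

As data we take the cutoff of $w_0$, mollified over the rotation group. The flow commutes with Euclidean motions, so all $E_m$ are finite. They depend continuously on $t$ and on a factor in $[0,1]$ multiplying the data. Continuity in this factor and (16) give $E_m(0)\lesssim e_m(w_0)$. By (17) and Gronwall's inequality, the same bounds hold on $[0,1]$.

We now remove the cutoff and the mollification. A subsequence converges weakly with these bounds, and $jU$ converges locally uniformly by compactness. The limit solves (7).

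The difference $W$ of two regular solutions obeys (7) with source $\mathfrak k\,jW$, where $\mathfrak k$ is the average of $\mathfrak h''$ on the segment joining them. Consider $\mathcal H_2(W)+\frac12\int\mathfrak k(jW,jW)$. By (8), (13) and Hardy's inequality it is comparable to $\|DW\|^2$. Testing with $\dot W$ shows that its derivative is $O(\|DW\|^2)$. This gives uniqueness. ∎

Regular solutions satisfy all the Euler-Lagrange equations of (1), including those not obtained by varying within the gauge (3). The $U(1)$ Noether identity and the Gauss constraint imply that $\delta S/\delta A_i$ is transverse, so it vanishes. Likewise, $\delta S/\delta\gamma_{ij}\in L^2$ annihilates TT tensors. By the Noether identities and the other equations, it also annihilates $\mathcal L_\xi\gamma+\chi\gamma$ for all $\xi\in\dot H^1$ and $\chi\in L^2$. The map $(h^{TT},\xi,\chi)\mapsto h^{TT}+\mathcal L_\xi\gamma+\chi\gamma$ is an isomorphism onto $L^2$ at $h=0$, and it remains one for $\|h\|_{L^\infty}+\|\partial h\|_{L^3}$ small. Hence $\delta S/\delta\gamma_{ij}=0$.

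### C. Wave zone of the exact solutions

Let $P_k$ be the smooth dyadic projection on wave numbers of order $k$. We measure the data by

$$
\varepsilon=\sum_{|\Gamma|\le9,\ \rm spatial}\|\Gamma w_0\|_*,\qquad\|f\|_*=\|f\|+\sup_{k\le1}k^{-1/2}\|P_kf\|. \tag{19}
$$

This norm is finite under the usual falloff $q=O(1/r)$ and $\partial q,\,p=O(1/r^2)$, when the derivatives in (19) obey the same bounds. Let $w_{\rm lin}=e^{-it\omega}w_0$, and let $q_{\rm lin}$ be the corresponding solution of $\ddot q+\omega^2q=0$.

**Theorem 2.** *Assume (E) and (V). There are $c,\varepsilon_0>0$, independent of $\eta$, such that for $\varepsilon\le\varepsilon_0$ the exact field equations have a unique regular solution with data $w_0$ on*

$$
0\le t\le T_\varepsilon=\exp(c\,\varepsilon^{-1/11}).
$$

*Let $3\le T\le T_\varepsilon$ and $L=\ln T$. For $t\le T$ and $r\le T$,*

$$
|DU|_5\lesssim\frac{\varepsilon}{\langle r\rangle},\qquad|q|\lesssim\frac{L\varepsilon}{\langle r\rangle},\qquad|\psi|+|N-1|+|N^i|+|A_0|\lesssim\frac{L\varepsilon^2}{\langle r\rangle}, \tag{20}
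$$

$$
|\ddot q+\omega^2q|\lesssim\frac{L\varepsilon^2}{\langle r\rangle^2}, \tag{21}
$$

$$
|q-q_{\rm lin}|\lesssim\frac{L^8\varepsilon^2}{\langle r\rangle},\qquad\|w-w_{\rm lin}\|\lesssim L^7\varepsilon^2. \tag{22}
$$

*Moreover, the radiation escapes, in the sense that*

$$
\int_0^T\!\!\int\frac{|w|^2}{\langle r\rangle}\,d^3x\,dt\lesssim L^6\varepsilon^2. \tag{23}
$$

For the proof we fix $T$ and set $\rho=\min(\langle r\rangle,T)$ and $\rho_j=\min(1+j,T)$. For $\tau\le T$, let $\|\cdot\|_{tx}$ be the norm of $L^2([0,\tau]\times\mathbb R^3)$. We begin with the linear inequalities.

**Lemma 3.** *Assume (V), and let $b$ be a Fourier multiplier with $|b|\le1$. Then*

$$
\|\rho^{-1/2}e^{-it\omega}f\|_{tx}\lesssim L^{1/2}\|f\|,\qquad\Big\|\int_0^\tau e^{is\omega}f(s)\,ds\Big\|\lesssim L^{1/2}\|\rho^{1/2}f\|_{tx}, \tag{24}
$$

$$
\Big\|\rho^{-1/2}\int_0^te^{-i(t-s)\omega}\,b f(s)\,ds\Big\|_{tx}\lesssim L^2\|\rho^{1/2}f\|_{tx}. \tag{25}
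$$

*At fixed time, with $f\in\dot H^1$ in (27) and (28),*

$$
\|P_kf\|\lesssim k^{1/2}\sum_j\|f\|_j, \tag{26}
$$

$$
\sup_j\frac{\rho_j}{1+j}\|f\|_j\lesssim L\,\|\partial f\|_*, \tag{27}
$$

$$
\|\langle r\rangle^{-3/2}f\|\lesssim L\,\|\rho^{-1/2}\partial f\|. \tag{28}
$$

*Proof.* For (24) we use the classical local smoothing argument [16]. Split $\hat f$ into six pieces supported in the cones $\pm k_i\ge k/\sqrt3$. On each cone $k_i\mapsto\omega$ is monotone, with $|\partial\omega/\partial k_i|\gtrsim1$. Changing variable from $k_i$ to $\omega$ and applying Plancherel's theorem gives, for that piece,

$$
\sup_{x_i}\int|e^{-it\omega}f|^2\,dt\,d^2x_\perp\lesssim\|f\|^2.
$$

Hence the space-time integral of $|e^{-it\omega}f|^2$ over $r<R$ is $O(R\|f\|^2)$. We sum over dyadic $R\le T$ and use unitarity for $r>T$. The second inequality in (24) is the dual of the first.

For (25) we bisect $[0,\tau]$ repeatedly, as in [17]. The triangle $s<t$ splits into $O(L)$ generations of squares, together with diagonal triangles of side at most one. By (24), each square contributes an operator of norm $O(L)$. Squares of the same generation have disjoint sides, so each generation also contributes $O(L)$. The small triangles contribute $O(1)$, by unitarity and $\rho\ge1$.

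Radial integration gives $r^2\int_{S^2}|f|^2\le2\|f\|\|\partial f\|$. Hence $\|P_kf\|_j\lesssim k^{1/2}\|P_kf\|$, and (26) follows by duality.

For (27), the same bound shows that each of the $O(L)$ dyadic pieces with $1/T\le k\le1$ contributes $O(\|\partial f\|_*)$. The part with $k>1$ has $L^2$ norm $O(\|\partial f\|)$. For $k<1/T$, Bernstein's inequality gives $|P_kf|\lesssim k\|\partial f\|_*$. These pieces sum to $O(\|\partial f\|_*/T)$, which suffices because $\rho_j\le T$.

Finally, for $r\ge1$ the Cauchy-Schwarz inequality gives

$$
\int_{S^2}|f(r\theta)|^2d\theta\le\|\rho^{-1/2}\partial f\|^2\int_r^\infty\frac{\rho(s)}{s^2}\,ds\lesssim\min(L,T/r)\,\|\rho^{-1/2}\partial f\|^2.
$$

Integration against $dr/r$ proves (28) outside the unit ball. Inside it we use Poincaré's inequality with the trace at $r=1$. ∎

*Proof of Theorem 2.* For a regular solution on $[0,\tau]$, define

$$
E=\sup_tE_8,\qquad\Theta=\big\|\langle r\rangle^{-1/2}|DU|_8\big\|_{tx},\qquad Y=\sup_{t,j}\frac{\rho_j}{1+j}\big\||\bar U|_8\big\|_j,
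$$

and let $\mathcal N=E+\Theta+Y$. Since $\rho^{-1}\le\langle r\rangle^{-1}+T^{-1}$, we also have $\|\rho^{-1/2}|DU|_8\|_{tx}\lesssim\mathcal N$. We will show that, as long as $\mathcal N$ is small,

$$
\mathcal N\lesssim L^3\varepsilon+L^2\mathcal N^{3/2}+L^8\mathcal N^2. \tag{29}
$$

**1. The sources and the energy.** Let $d_j(t)=\||DU|_8\|_j$. Then $d_j\le E$ and $\int\sum_jd_j^2\rho_j^{-1}dt\lesssim\mathcal N^2$. On $\Sigma_j$, (12) gives $d\lesssim d_j/(1+j)$ and $\mu\lesssim(E+Y)/\rho_j$. Inserting these bounds in (14) and in $\mathcal C_8$, we find

$$
\big\||\mathcal G|_8\big\|_j\lesssim\frac{(E+Y)\,d_j}{\rho_j},\qquad\big\||\mathcal F|_8\big\|_j\lesssim\frac{d_j^2}{1+j},\qquad\int_{\Sigma_j}\mathcal C_8\lesssim\frac{\mathcal N d_j^2}{\rho_j}. \tag{30}
$$

Summing over shells and integrating in time gives

$$
\big\|\rho^{1/2}|\mathcal G|_8\big\|_{tx}+\big\|\langle r\rangle^{1/2}|\mathcal F|_8\big\|_{tx}+\int_0^\tau\sum_j\big\||\mathcal F|_8\big\|_j\,dt\lesssim\mathcal N^2,\qquad\iint\mathcal C_8\lesssim\mathcal N^3. \tag{31}
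$$

By (17),

$$
E\lesssim\varepsilon+\mathcal N^{3/2}. \tag{32}
$$

**2. The Newtonian fields.** Let $|\Gamma|\le8$. Bernstein's inequality and (15) give

$$
\|P_k\Gamma\mathcal G\|+\|P_k|\nabla|^{-1}\Gamma\mathcal F\|\lesssim k^{1/2}E^2.
$$

We apply this to (8), together with (10), (15) and (31), and obtain

$$
\|\Gamma Dy\|_*\lesssim E^2,\qquad\|\rho^{-1/2}\Gamma Dy\|_{tx}\lesssim\mathcal N^2. \tag{33}
$$

**3. The undifferentiated fields.** We have $\|\Gamma w(0)\|_*\lesssim\varepsilon$ for $|\Gamma|\le8$. For spatial words this is (19). For words containing $\partial_t$ it follows from (9), (15) and (16), because $\omega\lesssim k$ for $k\le1$.

We now apply Duhamel's formula to (9). For $k\le1$, the contribution of $\mathcal G$ to $\|P_k\Gamma w\|$ is $O(kL^{1/2}\mathcal N^2)$, by (24) and (31). That of $\mathcal F$ is $O(k^{1/2}\mathcal N^2)$, by (26) and (31). Then (27) and (33) give

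$$
Y\lesssim L\,(\varepsilon+E+L^{1/2}\mathcal N^2). \tag{34}
$$

**4. The local energy of $q$.** Duhamel's formula would lose three derivatives here, so we use it only at low frequencies and otherwise use a multiplier. In this step and the next, $W=ZU$ with $|Z|\le8$, and $q,p,u,y$ denote the components of $W$. Put

$$
\Theta_q=\|\langle r\rangle^{-1/2}\mathcal Dq\|_{tx},\qquad\tilde q=(q,\eta\partial q,\eta^2\partial^2q),\qquad\vartheta=\|\langle r\rangle^{-3/2}\tilde q\|_{tx},
$$

so that $\partial\tilde q=\mathcal Dq$. Define

$$
X=\varphi(\langle r\rangle)\frac{x}{\langle r\rangle},\qquad\varphi(s)=1+\ln\frac{sT}{s+T},\qquad\widehat X=X\cdot\partial+\tfrac12\operatorname{div}X.
$$

The operator $\widehat X$ acts on Cartesian components and is skew-symmetric, and $|\partial^lX|\lesssim L\langle r\rangle^{-l}$. The matrix $H_{il}=\partial_iX_l$ is symmetric and bounded below by $\min(\varphi',\varphi/s)$. It is therefore positive everywhere, and $H\gtrsim\langle r\rangle^{-1}$ for $\langle r\rangle\le T$.

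We test the equation for $W$ with $V=\Pi\widehat XW$, where $\Pi$ acts only on the $q,p,u$ components. The left side of (7) becomes $-\frac d{dt}\langle p,\widehat Xq\rangle$, whose time integral is $O(LE^2)$ by Hardy's inequality.

*The nonlinear terms.* Write $jV=X\cdot\partial(jW)+(\bar\zeta,\zeta)$. The remainder $(\bar\zeta,\zeta)$ comes from derivatives of $X$ and from $(1-\Pi)\widehat XW$. If $f$ is transverse or TT, then, suppressing a possible second index,

$$
(1-\Pi)\widehat Xf=\mathfrak m\,|\nabla|^{-1}\partial_i(\widehat Xf_i),\qquad\partial_i(\widehat Xf_i)=\partial_l(H_{il}f_i)-\tfrac12(\partial_i\operatorname{div}X)f_i.
$$

Thus every term of the remainder contains a derivative of $X$, and no derivative of $W$ is lost. We use the $L^2$ boundedness of $\mathfrak m$ for $\zeta$, with the dual Hardy inequality for its $p$ and $u$ components. For $\bar\zeta$ we use (10). This gives

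$$
\|\zeta\|+\|\langle r\rangle^{-1/2}\bar\zeta\|\lesssim L\big(\|\langle r\rangle^{-1/2}DW\|+\|\langle r\rangle^{-3/2}\bar W\|\big).
$$

By (28) and (31), the remainder contributes $O(L^2\mathcal N^3)$ after integration in time.

For the main part we use (18) and integrate by parts:

$$
\int Z(\mathcal F,\mathcal G)\cdot(X\cdot\partial)\,jW=-\int\Big(\tfrac12\,\partial_i(X_i\mathfrak h'')(jW,jW)+\partial_i(X_i\mathcal R)\cdot jW\Big).
$$

As in Lemma 1, the last integrand is $O(L\,\mathcal C_8)$. For the empty word the integrand on the left already has this bound. By (31), the main part contributes $O(L\mathcal N^3)$.

*The quadratic terms.* In $B(W,V)$, the $p$ and $u$ terms vanish by skew-symmetry. For $\psi,n,N^i,A_0$, only the commutator $[D,\widehat X]$ survives. It contributes $O(L^2\mathcal N^4)$ by (28) and (33).

There remains $\langle\omega q,\omega\widehat Xq\rangle$. Commuting the derivatives with $\widehat X$ gives

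$$
\int_0^\tau\langle\omega q,\omega\widehat Xq\rangle\,dt=I_1-2c_1I_2+3c_2I_3+O(L\Theta_q\vartheta),
$$

$$
I_m=\eta^{2m-2}\iint H_{il}\;\partial_i\partial^{m-1}q\cdot\partial_l\partial^{m-1}q\ \ge0.
$$

The error collects the terms with at least two derivatives on $X$, which are bounded by $L\langle r\rangle^{-2}|\mathcal Dq||\tilde q|$. Up to errors of the same kind, integration by parts gives

$$
I_2=-\eta^2\iint H_{il}\,\partial_iq\cdot\Delta\partial_lq,\qquad I_3=\eta^4\iint H_{il}\,\Delta\partial_iq\cdot\Delta\partial_lq.
$$

Since $H$ is positive, $2I_2\le\kappa I_1+\kappa^{-1}I_3+O(L\Theta_q\vartheta)$ for each fixed $\kappa>0$. If $c_1>0$, condition (V) allows us to choose $\kappa$ with $c_1\kappa<1$ and $c_1/\kappa<3c_2$. If $c_1\le0$, the middle term is already nonnegative. In either case $I_1-2c_1I_2+3c_2I_3$ controls $I_1+I_3$, and hence also $I_2$, up to $O(L\Theta_q\vartheta)$.

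The region $\langle r\rangle>T$ contributes at most $E^2$ to $\Theta_q^2$. Collecting all terms,

$$
\Theta_q^2\lesssim LE^2+L^2\mathcal N^3+L\,\Theta_q\,\vartheta. \tag{35}
$$

*The lower-order term.* We split $\tilde q$ smoothly at a wave number $\Lambda\ge1$. Its high-frequency part is $\Lambda^{-1}\mathfrak m\,\mathcal Dq$, to which the weighted bound for $\mathfrak m$ applies. To the low-frequency part we apply (28), and then Duhamel's formula with (24), (25), (31) and $\omega\lesssim\Lambda^3$. The result is

$$
\vartheta\lesssim\Lambda^{-1}\Theta_q+L^{3/2}\varepsilon+L^3\Lambda^3\mathcal N^2.
$$

We take $\Lambda$ to be a large constant times $L$, so that the first term is absorbed in (35). With (32),

$$
\Theta_q\lesssim L^{5/2}\varepsilon+L\mathcal N^{3/2}+L^7\mathcal N^2. \tag{36}
$$

**5. The local energy of $p$.** We now test with $V_q=\Pi(q/\langle r\rangle)$, the other components being zero. Since $\dot q=p+u$,

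$$
\frac d{dt}\Big\langle p,\frac q{\langle r\rangle}\Big\rangle=\|\langle r\rangle^{-1/2}p\|^2+\Big\langle p,\frac u{\langle r\rangle}\Big\rangle-\Big\langle\omega q,\omega\frac q{\langle r\rangle}\Big\rangle-\langle Z\mathcal G,DV\rangle-\langle Z\mathcal F,\bar V\rangle.
$$

After integration in time, the left side is $O(E^2)$. The term with $u$ is $O(\mathcal N^3)$ by (33). The next term is $O(L\Theta_q(\Theta_q+E))$ by (28), and the last two are $O(L\mathcal N^3)$ by (28) and (31). Therefore

$$
\|\langle r\rangle^{-1/2}p\|_{tx}\lesssim L^{1/2}(\Theta_q+E+\mathcal N^{3/2}). \tag{37}
$$

Equations (36) and (37) bound $\|\langle r\rangle^{-1/2}Zw\|_{tx}$. For a general word we exchange letters of $\mathcal D$ for $\partial_t$, as in (16). The multipliers are bounded with this weight, and the errors are $O(\mathcal N^2)$ by (31). Together with (32)–(34), this proves (29).

**6. Continuation.** The quantity $\mathcal N(\tau)$ is continuous. Indeed, $\Gamma U$ is Lipschitz in $\mathcal X$ for $|\Gamma|\le8$, and at fixed $T$ Hardy's inequality bounds the norm in $Y$ by that of $\mathcal X$. Steps 2 and 3 at $\tau=0$ give $\mathcal N(0)\lesssim L\varepsilon$.

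Let $C$ be a large constant for which (29) holds, and suppose that $\mathcal N\le4CL^3\varepsilon$. Since $L^{11}\varepsilon\le c^{11}$, both $L^2\mathcal N^{1/2}$ and $L^8\mathcal N$ are small when $c$ is small. Then (29) improves the bound to $\mathcal N\le2CL^3\varepsilon$. By continuity, this bound holds as long as the solution exists.

From (32) and (34) we get $E\lesssim\varepsilon$ and $Y\lesssim L\varepsilon$. Since $E_8$ stays small, Lemma 2 can be applied repeatedly until time $T$.

**7. The wave zone estimates.** The bounds (20) follow from (12), the bounds on $E$ and $Y$, and (27) applied to (33). The bound (23) follows from $\Theta\lesssim L^3\varepsilon$.

By (8) and (9), $\ddot q+\omega^2q=\mathfrak m\,(\dot{\mathcal G},\mathcal D\mathcal G,\mathcal F)$. Splitting $f$ at $\langle r\rangle=T$ shows that $\|\rho\,\mathfrak mf\|\lesssim\|\rho f\|$. Then (30) gives

$$
\big\|\rho\,|\ddot q+\omega^2q|_3\big\|\lesssim(E+Y)E\lesssim L\varepsilon^2,
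$$

and (12) yields (21).

Finally, for spatial words of length at most $3$, $\Gamma(w-w_{\rm lin})$ is the Duhamel integral of (9). We write $\omega=\mathfrak m\,\mathcal D$ and use (24), (31) and the low-frequency bounds of step 3. This gives

$$
\|\Gamma(w-w_{\rm lin})\|_*\lesssim L^{1/2}\mathcal N^2\lesssim L^7\varepsilon^2.
$$

Equations (27) and (12) now give (22). ∎

### D. The dispersion relation

Estimate (22) justifies using (6) over long distances. Up to time $T$, the Fourier amplitudes evolve by the phase $e^{-it\omega(k)}$, with an error $O(L^7\varepsilon^2)$ in the energy norm. The quadratic energy exchanged between the gravitational and electromagnetic sectors, or between two ranges of wave numbers, is therefore $O(L^7\varepsilon^3)$.

For the photon relation $\omega^2=k^2(1-\xi k^2+\xi^2k^4/a^2)$ of [4], with $\xi>0$, condition (V) reads $a^2<3$. It includes the whole range $a^2<1$ considered there.

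Linear stability also allows the band

$$
\sqrt{3c_2}\le c_1<2\sqrt{c_2}, \tag{38}
$$

in which (V) fails.

**Proposition 3.** *Let $\eta=1$ and assume (E) and (S). If (38) holds in either sector, then (23) fails for every choice of the constants in Theorem 2.*

*Proof.* In the band (38), $\omega'(k_0)=0$ for some $k_0>0$. For large $T$, put $\delta=T^{-1/2}$ and

$$
\hat f(\vec k)=\delta^{-1/2}\,\chi\big((k-k_0)/\delta\big)\,e(\vec k/k).
$$

Here $\chi$ is a bump function, and $e$ is a smooth polarization in the sector concerned, not identically zero. Both $\|f\|$ and the norm (19) of $f$ are comparable to $1$, uniformly in $T$.

On the support of $\hat f$ we have $|\omega'|\lesssim\delta$. Differentiating in $\vec k$ gives, for $t\le T$,

$$
\|r\,e^{-it\omega}f\|\lesssim\delta^{-1}+t\delta\lesssim T^{1/2}.
$$

Half of the energy therefore stays in a ball of radius $O(T^{1/2})$, so that

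$$
\int_0^T\!\!\int\langle r\rangle^{-1}|e^{-it\omega}f|^2\,d^3x\,dt\gtrsim T^{1/2}.
$$

Now fix $T$ and take $w_0=\sigma f$ with $\sigma\to0$. Lemma 2 does not use (V). Iterating it gives an exact solution on $[0,T]$ with $E_8\le C_T\sigma$, and (9) gives $\|w-w_{\rm lin}\|\le C'_T\sigma^2$. Dividing (23) by $\sigma^2$ and taking the limit would give $T^{1/2}\lesssim\ln^6T$, which is false for large $T$. ∎

Thus, among the linearly stable models satisfying (E), the conclusions of Theorem 2 hold exactly when (V) does.

## III. Conclusions

We have extended the stability and wave zone results of [4] to exact solutions of the anisotropic gravity-gauge field theory, with arbitrary higher interactions in the $z=3$ potential. Minkowski space is a strict local minimum of the energy and is Lyapunov stable. Small data generate solutions for exponentially long times, and the $1/r$ behavior, up to a logarithm, follows from the field equations. The physical modes follow the linear dispersion relations with the error (22), uniformly from the Lifshitz scale to the infrared. The radiation escapes at the rate (23) precisely when the group velocity is positive.

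The results concern small, source-free fields at the KC point, and they do not address the pair-production thresholds also discussed in [4]. We do not claim that the exponent $1/11$ or the powers of the logarithms are optimal. Existence for all time, which is known for small data in general relativity [18], remains open for this model.
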